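\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{{\mathbb R}}
\DeclareMathOperator{\conv}{Conv}
\DeclareMathOperator{\Br}{Br}

\begin{document}

\title{An elementary approach to the one-skeleta of bridge polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Reduced words for the longest permutation can be read off from shortest paths along the edges of the permutohedron. Williams found a counterpart of this fact for the positive Grassmannian: she defined \emph{bridge polytopes}, determined their edges, and showed that the shortest paths between two distinguished vertices record \emph{BCFW bridge decompositions}. Her proof relies on the theory of Bruhat interval polytopes.

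In this note we give a short proof of her theorem directly from the definitions. The main step compares two vertices one threshold at a time, using the fact that equally many coordinates cross each threshold in the two directions. The argument needs no Bruhat order, matroid theory, or greedy algorithm, and it applies to paths starting from any vertex.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The cells of the totally nonnegative Grassmannian are indexed by decorated permutations and parameterized by reduced plabic graphs \cite{Postnikov}. The \emph{BCFW bridge construction} of \cite{Scatt} produces such a graph from a decorated permutation by factoring the permutation into transpositions. Williams \cite[Theorem 3.2]{Williams} showed that, for the positive part of a Schubert cell, these factorizations are the shortest paths between two vertices of a \emph{bridge polytope}, and she described all edges of this polytope. Gaetz \cite{Gaetz} later proved that the oriented one-skeleton is the Hasse diagram of a lattice, and Gaetz and Hersh \cite{GH} used Williams' theorem to connect bridge decompositions by local moves.

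The proof in \cite[Section 4]{Williams} has four parts. The bridge polytope is identified with a \emph{Bruhat interval polytope}. A theorem of Kodama and Williams \cite[Theorem A.10]{KW} then shows that the ends of an edge differ by a transposition. An exchange argument restricts this transposition. Finally, the remaining candidates are shown to be edges by analyzing a greedy algorithm for a linear functional with rapidly growing coefficients. One could instead start from the face criterion of Tsukerman and Williams \cite[Theorem 4.19]{TW}, or from the edge criterion of Lee and Masuda \cite[Proposition 7.7]{LM}; see also \cite[Section 3]{Gaetz}. These routes still require the identification with a Bruhat interval, a general theorem about Bruhat interval polytopes, and a computation in the Bruhat order.

The purpose of this note is to prove Williams' theorem without any of that theory. One short argument shows both that the ends of an edge differ by a transposition and that the transposition has the required form. For the converse, we write down supporting hyperplanes that cut out the edge. We also include the passage from edges to shortest paths, which is stated as an equivalence in \cite{Williams}. The only outside facts we use are the basic properties of faces recalled in Section \ref{sec:poly}.

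\section{Background}

\subsection{Permutations and polytopes}\label{sec:poly}

Let $[n]=\{1,\dots,n\}$. We identify $\pi\in S_n$ with the point $(\pi(1),\dots,\pi(n))\in\R^n$, and call $\pi(a)$ the \emph{value} in \emph{position} $a$. Thus $(i\,\ell)\pi$ is obtained from $\pi$ by exchanging the values $i$ and $\ell$. The identity is denoted by $e$.

A nonempty \emph{face} of a polytope is the set on which some linear functional attains its maximum. An intersection of faces is a face, and an \emph{edge} is a face with exactly two vertices. All permutations lie on one sphere, so every member of a set of permutations is a vertex of its convex hull.

\subsection{Affine permutations and bridge decompositions}

A \emph{bounded affine permutation} is a sequence $f=(f(1),\dots,f(n))$ of integers, distinct modulo $n$, with $v\le f(v)\le v+n$ for all $v$. We call $v$ \emph{frozen} if $f(v)\in\{v,v+n\}$. Reduction modulo $n$ turns $f$ into a permutation whose fixed points are the frozen indices. Recording which of its two possible values each frozen entry takes gives a \emph{decorated permutation}, and this data determines $f$.

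\begin{definition}[{\cite[Section 3.2]{Scatt}, \cite[Section 2.3]{Williams}}]
Suppose that $1\le i<\ell\le n$, that $i$ and $\ell$ are not frozen in $f$, that every index strictly between them is frozen, and that $f(i)<f(\ell)$. Exchanging the entries $f(i)$ and $f(\ell)$ is then called a \emph{BCFW step}, with label $(i\,\ell)$. A \emph{BCFW bridge decomposition} of $f$ is the list of labels of a sequence of BCFW steps that starts at $f$ and ends with all indices frozen.
\end{definition}

Frozen entries are never compared or moved. Hence the bridge decompositions of $f$ depend only on its underlying permutation, and we also call them the bridge decompositions of that permutation.

\section{Bridge polytopes and Williams' theorem}

In this section we state the theorem to be proved. Fix a $k$-element set $J=\{j_1<\dots<j_k\}\subseteq[n]$, with complement $\{h_1<\dots<h_{n-k}\}$.

\begin{definition}[{\cite[Definition 3.1]{Williams}}]
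Let $S_J$ be the set of permutations $x\in S_n$ satisfying
\begin{equation}\label{eq:SJ}
x_a\ge a\quad\text{for } a\in J,\qquad\qquad x_a\le a\quad\text{for } a\notin J.
\end{equation}
The \emph{bridge polytope} is $\Br_J=\conv(S_J)$.
\end{definition}

Define the permutation $\pi(J)$ by $h_m\mapsto m$ and $j_m\mapsto n-k+m$. It belongs to $S_J$, since $h_m\ge m$ and $j_m\le n-k+m$. The identity also belongs to $S_J$.

\begin{definition}
Two permutations $\pi,\sigma\in S_J$ differ by a \emph{bridge move}, with label $(i\,\ell)$, if $i<\ell$, $\sigma=(i\,\ell)\pi$, and $\pi(j)=j$ whenever $i<j<\ell$.
\end{definition}

In this situation $\sigma$ also fixes $i+1,\dots,\ell-1$, so the relation is symmetric.

\begin{theorem}\label{thm:main}
Let $J\subseteq[n]$.
\begin{enumerate}
\item Two vertices of $\Br_J$ are joined by an edge if and only if they differ by a bridge move.
\item For every $\pi\in S_J$, reading the labels of the edges gives a bijection from the shortest paths from $\pi$ to $e$ in the one-skeleton of $\Br_J$ to the BCFW bridge decompositions of $\pi^{-1}$.
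\end{enumerate}
\end{theorem}

Part (1), together with the case $\pi=\pi(J)$ of part (2), is \cite[Theorem 3.2]{Williams}. For instance, if $n=4$ and $J=\{1,2\}$, then
\[
\pi(J)=3412\xrightarrow{(2\,3)}2413\xrightarrow{(3\,4)}2314\xrightarrow{(2\,3)}3214\xrightarrow{(1\,3)}1234
\]
is a shortest path. Its last move exchanges $1$ and $3$ across the fixed point $2$.

\section{Threshold crossings and the proof of Theorem \ref{thm:main}}

We prove part (1) in Propositions \ref{prop:necessary} and \ref{prop:sufficient}, and deduce part (2) using Lemma \ref{lem:steps}.

\subsection{Edges}

Fix $\pi\in S_J$. We say that position $a$ \emph{can rise} if $a\in J$ or $\pi(a)\ne a$, and that it \emph{can fall} if $a\notin J$ or $\pi(a)\neq a$. In particular, a position not fixed by $\pi$ can do both. The names come from \eqref{eq:SJ}: if some $\sigma\in S_J$ has $\sigma(a)>\pi(a)$ then $a$ can rise, and if some $\sigma\in S_J$ has $\sigma(a)<\pi(a)$ then $a$ can fall.

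\begin{lemma}\label{lem:swap}
Let $\pi(a)=i<\ell=\pi(b)$, where $a$ can rise and $b$ can fall. If $\pi$ fixes $i+1,\dots,\ell-1$, then $(i\,\ell)\pi\in S_J$.
\end{lemma}

\begin{proof}
The value in position $a$ increases to $\ell$, which can violate \eqref{eq:SJ} only if $a\notin J$. In that case $a$ is not fixed and $a>i$. Since $i+1,\dots,\ell-1$ are fixed, we get $a\ge\ell$, as required. Likewise the value in position $b$ decreases to $i$, which matters only if $b\in J$. In that case $b$ is not fixed and $b<\ell$, so $b\le i$.
\end{proof}

\begin{proposition}\label{prop:necessary}
If $\pi$ and $\sigma$ are the ends of an edge of $\Br_J$, then they differ by a bridge move.
\end{proposition}

\begin{proof}
Choose $\lambda\in\R^n$ such that $\lambda\cdot x$ is maximized on $S_J$ exactly at $\pi$ and $\sigma$. Suppose that they do not differ by a bridge move. Then every bridge move from $\pi$ strictly decreases $\lambda\cdot x$. We claim that
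\begin{equation}\label{eq:order}
\lambda_a<\lambda_b\qquad\text{whenever $\pi(a)<\pi(b)$, $a$ can rise, and $b$ can fall.}
\end{equation}
Put $i=\pi(a)$ and $\ell=\pi(b)$, and use induction on $\ell-i$. If $\pi$ fixes $i+1,\dots,\ell-1$, then Lemma \ref{lem:swap} gives a bridge move which changes $\lambda\cdot x$ by $(\ell-i)(\lambda_a-\lambda_b)$, so $\lambda_a<\lambda_b$. Otherwise $i<\pi(c)<\ell$ for some position $c$ that is not fixed. Since $c$ can both rise and fall, induction gives $\lambda_a<\lambda_c<\lambda_b$. This proves \eqref{eq:order}.

For each threshold $t\in[n-1]$, consider the positions whose values cross it upward and downward:
\[
A_t=\{a \mid \pi(a)\le t<\sigma(a)\},\qquad B_t=\{b\mid \sigma(b)\le t<\pi(b)\}.
\]
The value in position $a$ crosses exactly $|\sigma(a)-\pi(a)|$ thresholds, so
\begin{equation}\label{eq:layers}
\lambda\cdot\sigma-\lambda\cdot\pi=\sum_{t=1}^{n-1}\Bigl(\sum_{a\in A_t}\lambda_a-\sum_{b\in B_t}\lambda_b\Bigr).
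\end{equation}
Both permutations have exactly $t$ values that are at most $t$, so $|A_t|=|B_t|$. If $a\in A_t$ and $b\in B_t$, then $\pi(a)\le t<\pi(b)$, $a$ can rise, and $b$ can fall. Thus $\lambda_a<\lambda_b$ by \eqref{eq:order}. Since $\sigma\ne\pi$, some $A_t$ is nonempty, and so \eqref{eq:layers} is negative. This contradicts $\lambda\cdot\sigma=\lambda\cdot\pi$.
\end{proof}

\begin{proposition}\label{prop:sufficient}
If $\pi,\sigma\in S_J$ differ by a bridge move, then they are the ends of an edge of $\Br_J$.
\end{proposition}

\begin{proof}
Let $(i\,\ell)$ be the label of the move. Every permutation $x$, and hence every point of $\Br_J$, satisfies
\begin{equation}\label{eq:perm}
x_{\pi^{-1}(1)}+\dots+x_{\pi^{-1}(t)}\ge 1+\dots+t\qquad\text{for } t\in[n].
\end{equation}
We therefore obtain a face of $\Br_J$ by imposing equality in \eqref{eq:perm} for $t<i$ and for $t\ge \ell$, and in \eqref{eq:SJ} for $i<a<\ell$. This face contains $\pi$ and $\sigma$. Let $x$ be any of its vertices. The equalities from \eqref{eq:perm} give $x_{\pi^{-1}(v)}=v$ for $v<i$ and for $v>\ell$, by taking successive differences. Those from \eqref{eq:SJ} give the same for $i<v<\ell$, where $\pi^{-1}(v)=v$. So every value other than $i$ and $\ell$ has the same position in $x$ as in $\pi$, and $x\in\{\pi,\sigma\}$.
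\end{proof}

\begin{remark}
The ingredients of Proposition \ref{prop:necessary} have precedents. Testing a maximizing functional against an exchange of two values is the method of \cite[Proposition 4.6]{Williams}, where the edge is already known to come from a transposition. The induction for \eqref{eq:order} reduces a partial order attached to a vertex to its cover relations. Such orders appear for polymatroids in \cite{Topkis,BCT} and for Bruhat interval polytopes in \cite{TW,LM}. Splitting a permutation according to thresholds, as in \eqref{eq:layers}, also underlies the Minkowski decomposition of a Bruhat interval polytope in \cite{KW}. The point here is that for $S_J$ the order can be written down explicitly, after which \eqref{eq:layers} replaces the general theorems.
\end{remark}

\subsection{Shortest paths}

As in \cite[Section 3]{Williams}, we label each vertex $\pi\in S_J$ by an affine lift of its inverse:
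\[
f_\pi(v)=\begin{cases}\pi^{-1}(v)+n&\text{if }\pi^{-1}(v)\in J,\\ \pi^{-1}(v)&\text{if }\pi^{-1}(v)\notin J.\end{cases}
\]
By \eqref{eq:SJ}, $f_\pi$ is a bounded affine permutation. Its frozen indices are the fixed points of $\pi$, and exchanging the values $i$ and $\ell$ in $\pi$ exchanges the entries $f_\pi(i)$ and $f_\pi(\ell)$. Let $r(\pi)$ be the number of inversions of $f_\pi$, that is, of pairs $u<v$ in $[n]$ with $f_\pi(u)>f_\pi(v)$.

The next lemma is a form of known facts about bridges; compare \cite[Section 3.2]{Scatt} and \cite[Proposition 2.5]{Karpman}. We prove it directly.

\begin{lemma}\label{lem:steps}
Let $\pi\in S_J$.
\begin{enumerate}
\item[(a)] Every BCFW step from $f_\pi$ comes from a bridge move from $\pi$ with the same label.
\item[(b)] Every bridge move is a BCFW step in exactly one of its two directions, and in that direction it increases $r$ by one.
\item[(c)] If $\pi\ne e$, then there is a BCFW step from $f_\pi$.
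\end{enumerate}
\end{lemma}

\begin{proof}
(a) If the label is $(i\,\ell)$, then $\pi$ fixes $i+1,\dots,\ell-1$, but fixes neither $\pi^{-1}(i)$ nor $\pi^{-1}(\ell)$. So Lemma \ref{lem:swap} applies.

(b) Name the ends of the move $\pi$ and $\sigma=(i\,\ell)\pi$ so that $f_\pi(i)<f_\pi(\ell)$. Then $f_\sigma(i)>f_\sigma(\ell)$, so the move from $\sigma$ to $\pi$ is not a BCFW step. Since $f_\sigma$ is bounded,
\[
\ell\le f_\pi(i)<f_\pi(\ell)\le i+n.
\]
Hence neither $i$ nor $\ell$ is frozen in $f_\pi$, and the move from $\pi$ to $\sigma$ is a BCFW step. For $i<j<\ell$, the entry $f_\pi(j)\in\{j,j+n\}$ lies outside $[\ell,i+n]$, so it is not between $f_\pi(i)$ and $f_\pi(\ell)$. The exchange therefore increases the number of inversions by exactly one.

(c) Let $u$ and $v$ be the least and greatest indices not fixed by $\pi$. Then $\pi^{-1}(u)>u$ and $\pi^{-1}(v)<v$, so \eqref{eq:SJ} gives $\pi^{-1}(u)\notin J$ and $\pi^{-1}(v)\in J$. Thus $f_\pi(u)\le n<f_\pi(v)$. The subsequence of unfrozen entries is therefore not decreasing, and any ascent in it gives a BCFW step.
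\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (1) is Propositions \ref{prop:necessary} and \ref{prop:sufficient}. By part (1) and Lemma \ref{lem:steps}(b), we may orient each edge of $\Br_J$ in the direction in which it is a BCFW step. The only vertex at which all indices are frozen is $e$. So, by Lemma \ref{lem:steps}(a), reading labels is a bijection from the directed paths from $\pi$ to $e$ to the bridge decompositions of $\pi^{-1}$.

At least one such directed path exists, because $r$ increases along directed edges and, by Lemma \ref{lem:steps}(c), every vertex other than $e$ has an outgoing edge. By Lemma \ref{lem:steps}(b), a path from $\pi$ to $e$ which traverses $q$ edges backward has length
\[
r(e)-r(\pi)+2q.
\]
Hence the shortest paths are exactly those with $q=0$, which are the directed paths.
\end{proof}

\end{document}
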